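# $M_{n+1}(A)$ Need Not Be Local if $M_n(A)$ is Local

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Fréchet hypothesis cannot be removed from Schweitzer's theorem on matrices over a local subalgebra, nor replaced by locality in finitely many matrix sizes. For every $n\ge1$ we construct a dense \*-subalgebra $A$ of a separable type I C\*-algebra $B$ such that $M_n(A)$ is closed under the holomorphic functional calculus, $M_{n+1}(A)$ is not, and $K_0(A)\to K_0(B)$ is not surjective, even rationally. Subalgebras with the first two properties exist in every infinite dimensional commutative unital C\*-algebra.

## Introduction

All algebras are complex and unital, and subalgebras contain the unit. A subalgebra $A$ of a Banach algebra $B$ is *local* if $f(a)\in A$ whenever $a\in A$ and $f$ is holomorphic near the spectrum of $a$ in $B$. If $M_{k+1}(A)$ is local in $M_{k+1}(B)$, then $M_k(A)$ is local in $M_k(B)$: apply $f$ to $a\oplus\mu$ with $\mu\in\operatorname{spec}a$.

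Schweitzer [12, Lemma 1.2, Theorem 2.1] proved that if $A$ is dense, local, and a Fréchet algebra continuously included in $B$, then every $M_n(A)$ is local. There is another proof by Gramsch and Bost [4], building on Swan [13]. The Fréchet topology serves to make Cauchy integrals converge in $A$, which also happens in Mackey complete continuous inverse algebras [2]. For general $A$, Blackadar [3, 3.1.1] makes the locality of all $M_n(A)$ a separate axiom.

One would like to know that this axiom is redundant. Failing that, one would like the usual consequence $K_0(A)\cong K_0(B)$ to hold for every dense local $A$. It is sometimes quoted in that generality, for instance in the introduction of [12]. To our knowledge neither statement has been decided. We show that both are false, even if $M_n(A)$ is assumed local for any one given $n$.

In §1 we attach three rank functions to matrices of noncommutative holomorphic functions, and show that their equality is preserved by the functional calculus of $n\times n$ matrices. In §2 we use this to construct the example in $K$-theory (Theorem 2.1). In §3 we show, by an independent argument, that locality can stop at any prescribed matrix size inside $C(X)$, for every infinite compact Hausdorff space $X$ (Theorem 3.1).

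## §1 Ranks of Noncommutative Functions

The goal of this section is Theorem 1.7. Fix $n\ge1$ and put $N=(n+1)^2$.

**Definition 1.1.** A *point of size* $m$ is an $N$-tuple $x=(x_i)$ of complex $m\times m$ matrices. If $z,x$ have sizes $l,m$, and $h$ is an $N$-tuple of $l\times m$ matrices, the *extension* $[z,h,x]$ is the point with components $\begin{pmatrix}z_i&h_i\\0&x_i\end{pmatrix}$. We write $x^k$ for the direct sum of $k$ copies of $x$. A *domain* is a set $\Omega$ of points which is open in each size and closed under simultaneous similarity and extensions.

An *nc function* $b$ on $\Omega$ (see [7]) assigns to each point of size $m$ an $m\times m$ matrix, holomorphically and equivariantly under similarity, in such a way that
$$b([z,h,x])=\begin{pmatrix}b(z)&\Delta b(z,h,x)\\0&b(x)\end{pmatrix}.$$
The corner $\Delta b$ is entire and homogeneous of degree one in $h$, hence linear in $h$. The nc functions form an algebra $\mathcal O(\Omega)$. Matrices over it are evaluated entrywise, and satisfy the same formula after a permutation of coordinates.

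Let $R$ be a subalgebra of $\mathcal O(\Omega)$. A function of $(h,x)$, respectively of $(z,h)$, is *expandable over* $R$ if it is a finite sum
$$\sum_j C_j\,(1_\nu\otimes h_{i_j})\,b_j(x),\qquad\text{respectively}\qquad\sum_j b_j(z)\,(1_\nu\otimes h_{i_j})\,C_j .$$
Here the $C_j$ are constant matrices, $b_j\in M_\nu(R)$, and one formula serves for all sizes of the variable point. We call $R$ *stable* if, for each $b\in R$, the function $\Delta b$ is expandable whenever $z$ is frozen and whenever $x$ is frozen. The same then holds for each $b\in M_\nu(R)$.

Suppose that $a$ is a square matrix over $R$, that $U\subseteq\mathbf C$ is open, and that $\operatorname{spec}a(x)\subseteq U$ for all $x\in\Omega$. For $f$ holomorphic on $U$, the map $x\mapsto f(a(x))$ is a matrix $f(a)$ of nc functions. We let $R[a,U]$ be the algebra generated by $R$ and the entries of all these $f(a)$.

**Lemma 1.2.** *The algebra of polynomials in the $x_i$ is stable. Stability is preserved by restricting to a smaller domain, by adjoining the entries of inverses of pointwise invertible matrices, and by passing from $R$ to $R[a,U]$.*

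**Proof:** Since $\Delta(bc)=b(z)\Delta c+\Delta b\,c(x)$, it suffices to check generators. We have $\Delta x_i=h_i$, $\ \Delta(b^{-1})=-b(z)^{-1}\Delta b\,b(x)^{-1}$, and
$$\Delta f(a)=\frac1{2\pi i}\oint f(\lambda)(\lambda-a(z))^{-1}\,\Delta a\,(\lambda-a(x))^{-1}d\lambda .$$
Freeze $z$ and expand $(\lambda-a(z))^{-1}=\sum C_{\mu,k}(\lambda-\mu)^{-k}$ in partial fractions. The integral becomes $\sum C_{\mu,k}\,\Delta a\,f_{\mu,k}(a(x))$, where $f_{\mu,k}$ is $f(\lambda)(\lambda-\mu)^{-k}$ minus its principal part at $\mu$. This function is holomorphic on $U$. The case of frozen $x$ is symmetric. **Q.E.D.**

**Definition 1.3.** Let $\omega_1,\dots,\omega_N$ be a real basis of the Hermitian $(n+1)\times(n+1)$ matrices, and put $\Xi(x)=\sum\omega_i\otimes x_i$. This identifies Hermitian points of size $m$ with Hermitian matrices of size $(n+1)m$. Let $p,q,w$ be points of size one such that
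$$\Xi(p)=0,\qquad\Xi(q)=1,\qquad\Xi(w)\text{ is a projection of rank one.}$$
Both $\Xi(p^n\oplus q)$ and $\Xi(w^{n+1})$ are projections of rank $n+1$. So we may fix a path $\gamma$ of Hermitian points from $p^n\oplus q$ to $w^{n+1}$ along which $\Xi$ is a projection.

A domain $\Omega$ is *admissible* if it contains $p,q,w$ and $\gamma$, and each of its components contains a direct sum of copies of $p,q,w$. Any domain containing $p,q,w,\gamma$ becomes admissible when the other components are discarded.

For the rest of this section, $\Omega$ is admissible and $\mathcal O=\mathcal O(\Omega)$. The letter $o$ stands for one of $p,q,w$, and $\Omega^o_m$ is the component containing $o^m$. Note that $\bigcup_m\Omega^o_m$ is a domain.

A square matrix $Q$ over $\mathcal O$ is *regular* if the domain
$$\Omega_Q=\{x\in\Omega:\det Q(x)\ne0\}$$
meets $\Omega^p_m$, $\Omega^q_m$ and $\Omega^w_m$ for all large $m$. We have $\Omega_Q\cap\Omega_{Q'}=\Omega_{Q\oplus Q'}$, and direct sums of regular matrices are regular.

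For a subalgebra $R\subseteq\mathcal O$, let $R_Q$ consist of the functions $b=cQ_0^{-1}c'$ on $\Omega_Q$. Here $c,Q_0,c'$ are a row, a square matrix and a column over $R$, and $Q_0$ is invertible at each point of $\Omega_Q$. By the usual block matrix identities [5, §7.1], $R_Q$ is an algebra, and every matrix $b$ over it has the same form with rectangular $c,c'$. If $b$ is square, its *bordered matrix* $\begin{pmatrix}Q_0&c'\\c&0\end{pmatrix}$ is invertible at exactly those points of $\Omega_Q$ where $b$ is, and its inverse there has $-b^{-1}$ as a corner.

**Lemma 1.4.** *For each $o$ there are a skew field $D_o$ and homomorphisms $\mathcal O_Q\to D_o$, for regular $Q$, compatible with restriction and with the following property. If a matrix $M$ over $\mathcal O_Q$ has rank $\operatorname{rk}_oM$ in $D_o$, then*
$$\operatorname{rank}M(x)\le m\operatorname{rk}_oM\qquad(x\in\Omega_Q\cap\Omega^o_m).$$
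*For all large $m$, equality holds on a dense open subset of $\Omega^o_m$.*

**Proof:** (Compare [8, §3].) We use the theorem of Amitsur and Procesi [1], [11] that the ring of equivariant polynomial maps $M_m(\mathbf C)^N\to M_m(\mathbf C)$ has no zero divisors. By taking lowest Taylor terms at $o^m$, we see that the same holds for equivariant holomorphic maps $\Omega^o_m\to M_m(\mathbf C)$.

If $F$ is a nonzero such map, cancel powers of $F$ in its Cayley–Hamilton equation. This gives an equation with invariant scalar coefficients and nonzero constant term. Hence, on inverting the nonzero invariant scalar functions, we obtain a skew field $D^o_m$. By Gaussian elimination, a matrix of rank $r$ over $D^o_m$ has values of rank $mr$ on a dense open set. Let $D_o$ be a nonprincipal ultraproduct of the $D^o_m$.

Whenever $\Omega_Q$ meets $\Omega^o_m$, Cramer's rule maps $\mathcal O_Q$ to $D^o_m$. The largest rank of $M$ on $\Omega_Q\cap\Omega^o_m$ is then $mr_m$, where $r_m$ is its rank over $D^o_m$. Let $r=r_l$ be the largest of these integers. For large $m$, take the direct sum of many copies of an optimal point of size $l$ and one point of bounded size. This shows $mr_m\ge mr-O(1)$. So $r_m=r$ for all large $m$, and $r=\operatorname{rk}_oM$. **Q.E.D.**

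**Lemma 1.5.** *The map $\mathcal O_Q\to D_w$ is injective. In particular, so are the restriction maps between the algebras $\mathcal O_Q$.*

**Proof:** An element $b$ of the kernel vanishes on every $\Omega_Q\cap\Omega^w_m$, by Lemma 1.4. Let $x\in\Omega_Q$ lie in the component of $p^\alpha\oplus q^\beta\oplus w^\delta$. For large $j$, choose $x'\in\Omega_Q\cap\Omega^p_{nj-\alpha}$ and $x''\in\Omega_Q\cap\Omega^q_{j-\beta}$. Using $j$ copies of $\gamma$, we see that $x\oplus x'\oplus x''$ lies in some $\Omega^w_m$. Hence $b(x)=0$. **Q.E.D.**

We call $R\subseteq\mathcal O$ *balanced* if $\operatorname{rk}_pM=\operatorname{rk}_qM=\operatorname{rk}_wM$ for every matrix $M$ over $R$. The polynomials are balanced, since a polynomial matrix attains its largest rank in size $m$ on every nonempty open set of points of that size.

**Lemma 1.6.** *If $R$ is balanced, the directed union $K$ of the algebras $R_Q$, with $Q$ a regular matrix over $R$, is a skew field. It therefore embeds in each of $D_p,D_q,D_w$.*

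**Proof:** If $0\ne b\in R_Q$, then $b$ is invertible in $D_w$, and hence so is its bordered matrix $Q_1$. Since $R$ is balanced, $Q_1$ is regular. Thus $b$ is invertible in $R_{Q\oplus Q_1}$. **Q.E.D.**

To see why the size $n$ matters, consider an idempotent matrix over $\mathcal O$, with ranks $r_p,r_q,r_w$ at $p,q,w$. Its rank is constant along $\gamma$, so
$$nr_p+r_q=(n+1)r_w.\tag{1}$$
This gives $r_p\equiv r_q \pmod{n+1}$. Hence *integers in $[0,n]$ satisfying (1) are all equal*, whereas size $n+1$ allows the solution $(0,n+1,1)$. We shall reduce the following theorem to this observation.

**Theorem 1.7.** *Let $R\subseteq\mathcal O$ be stable and balanced. Let $a\in M_n(R)$, and let $U$ be an open set containing $\operatorname{spec}a(x)$ for all $x\in\Omega$. Then $R[a,U]$ is stable and balanced.*

**Proof:** Stability is part of Lemma 1.2. Let $K$ be as in Lemma 1.6, and let $M$ be a matrix over $R[a,U]$. All regular matrices below are over $R$. Spaces of columns are right vector spaces. For a subspace $S\subseteq K^\nu$, we write $S_o$ for its span in $D_o^\nu$. This operation preserves dimensions, sums and intersections.

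**Step 1.** We reduce to the intersection of two subspaces. By repeated use of Fitting's lemma, $a$ is similar over $K$ to $a_0\oplus a_1$, where $a_0$ is annihilated by a nonzero complex polynomial and $a_1-\mu$ is invertible for every $\mu\in\mathbf C$. On a suitable $\Omega_Q$, the same similarity takes $f(a)$ to $f(a_0)\oplus f(a_1)$, and $f(a_0)$ is a polynomial in $a_0$. So the $f(a_1)$ are matrices over $\mathcal O_Q$, and the entries of $M$ are polynomials in their entries and in elements of $K$.

If $a_1$ is absent, then $M$ is a matrix over $K$ and we are done. Otherwise we rename $a_1$ as $a$. Thus
$$a\in M_d(K),\quad 1\le d\le n,\quad\text{and }a-\mu\text{ is invertible for all }\mu\in\mathbf C.\tag{2}$$

In the system $M\xi=0$, introduce new unknowns for all intermediate products. We obtain an equivalent system with two kinds of equations: linear equations over $K$, and equations $\xi''=f(a)\xi'$ between fresh blocks of $d$ unknowns. After padding with unknowns which are set equal to zero, there are $\nu=dr$ unknowns, arranged in $r$ blocks.

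The equations of the first kind define a subspace $S\subseteq K^\nu$. Those of the second kind are given by a $\nu\times\nu$ matrix $G$ whose $d\times d$ blocks are functions of $a$. Let $T_o$ be the kernel of $G$ in $D_o^\nu$. It suffices to show that $\dim(S_o\cap T_o)$ does not depend on $o$.

**Step 2.** Fix $o$. Let $S'\subseteq S$ be the smallest subspace of $K^\nu$ with $S'_o\supseteq S_o\cap T_o$, and put
$$W=K^\nu\cap(S'_o+T_o).$$
Then $S'\subseteq W$, $\ S'_o\cap T_o=S_o\cap T_o$, and $W_o+T_o=S'_o+T_o$. Counting dimensions gives
$$\dim(S_o\cap T_o)=\dim S'-\dim W+\dim(W_o\cap T_o).\tag{3}$$
Moreover, $W$ has the following two properties.

(a) A column over $K$ which lies in $W_o+T_o$ lies in $W$.

(b) A row over $K$ which annihilates $W_o\cap T_o$ annihilates $W$.

Property (a) is the definition of $W$. For (b), such a row annihilates $S'$ by minimality, and $W_o=S'_o+(W_o\cap T_o)$.

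Choose an idempotent $P\in M_\nu(K)$ with image $W$. Choose $Q$ so that $a$ and $P$ are matrices over $R_Q$ and $G$ is a matrix over $\mathcal O_Q$.

**Step 3.** We show that the image of $P$ splits over certain extensions. Call $z,x\in\Omega_Q$ *separated* if $a(z)$ and $a(x)$ have disjoint spectra. Let $\bar a$ be the direct sum of $r$ copies of $a$. For separated $z,x$ there is a unique $Y=Y(z,h,x)$ with
$$\bar a(z)Y-Y\bar a(x)=\Delta\bar a.$$
For a $\nu\times\nu$ matrix $b$, conjugating $b([z,h,x])$ by $\begin{pmatrix}1&Y\\0&1\end{pmatrix}$ replaces $\Delta b$ by
$$\nabla b=\Delta b-b(z)Y+Yb(x).$$
The product rule holds for $\nabla$, and $\nabla\bar a=0$. If $b$ commutes with $\bar a$, then $\bar a(z)\nabla b=\nabla b\,\bar a(x)$, so $\nabla b=0$. In particular $\nabla G=0$. Since $P^2=P$, we may put
$$\sigma=(1-P(z))\nabla P=\nabla P\;P(x).$$
Then $P(z)\sigma=0$ and $\sigma P(x)=\sigma$. *We claim that $\sigma=0$ for all separated $z,x\in\Omega_Q$ and all $h$.*

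First freeze $z$, and let $\pi$ be the characteristic polynomial of $a(z)$. By (2), $\pi(a)$ is invertible over $K$. Using its bordered matrix, we see that the points separated from $z$ form a domain $\Omega_{Q'}$ with $Q'$ regular. The equation for $Y$ shows that $Y\pi(\bar a(x))$ is a fixed linear combination of the products $\bar a(z)^i\,\Delta\bar a\,\bar a(x)^j$. Since $R_Q$ is stable, $Y$ and hence $\sigma$ are expandable over $R_{Q'}$. The symmetric statement holds for frozen $x$.

Put $L=GP$, so that $\nabla L=G(z)\nabla P$. Call $z\in\Omega_Q\cap\Omega^o_l$ *generic* if $\operatorname{rank}L(z)=l\operatorname{rk}_oL$. For generic separated $z,x$, Lemma 1.4 gives
$$\operatorname{rank}\begin{pmatrix}L(z)&G(z)\nabla P\\0&L(x)\end{pmatrix}\le\operatorname{rank}L(z)+\operatorname{rank}L(x).$$
Hence $G(z)\nabla P$ maps $\ker L(x)$ into $\operatorname{im}L(z)$. So does $G(z)\sigma$, which differs from it by $L(z)\nabla P$.

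Freeze a generic $z$ of size $l$, a complex row $v$ with $vL(z)=0$, and columns $\eta_i\in\mathbf C^l$. Take $h_i=\eta_i\phi$, where $\phi$ is a variable complex row. By expandability,
$$vG(z)\sigma=\phi\,\Lambda(x)$$
for a row $\Lambda$ of length $\nu$ over $K$, independent of $\phi$ and $x$. As $\phi$ is arbitrary, $\Lambda(x)$ annihilates $\ker L(x)$ for all generic $x$ separated from $z$. By Lemma 1.4, appending the row $\Lambda$ to $L$ does not increase $\operatorname{rk}_o$. So $\Lambda$ annihilates the kernel of $L$ in $D_o^\nu$, which contains $W_o\cap T_o$.

By (b), $\Lambda P=0$ in $K$. By Lemma 1.5, this identity holds at *every* $x$ separated from $z$. Since $\sigma=\sigma P(x)$, we get $vG(z)\sigma=0$. The tuples $h$ used here span all tuples, so
$$\operatorname{im}\big(G(z)\sigma\big)\subseteq\operatorname{im}L(z)\tag{4}$$
for all generic $z$, all $x\in\Omega_Q$ separated from $z$, and all $h$.

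Now freeze an arbitrary $x\in\Omega_Q$, a complex column $\xi$, and complex rows $\phi_i$. Take $h_i=\eta\phi_i$, where $\eta$ is a variable column. By expandability,
$$\sigma\xi=\Theta(z)\eta$$
for a column $\Theta\in K^\nu$. By (4) and Lemma 1.4, appending the column $G\Theta$ to $L$ does not increase $\operatorname{rk}_o$. Thus $G\Theta\in GW_o$, that is, $\Theta\in W_o+T_o$. By (a), $\Theta=P\Theta$. But $P\Theta=0$, because $P(z)\sigma=0$. So $\Theta=0$, and by Lemma 1.5 it vanishes at every $z$ separated from $x$. This proves the claim.

**Step 4.** We compare $p$, $q$ and $w$. For $0\le j\le r$, let $\Pi_j$ be the coordinate projection onto the last $r-j$ blocks. Let $H_j$ be the matrix obtained by stacking $1-P$, $G$ and $\Pi_j$. Let $k_p(j),k_q(j),k_w(j)$ be the dimensions of its kernels over $D_p,D_q,D_w$. We prove that
$$nk_p(j)+k_q(j)=(n+1)k_w(j).\tag{5}$$
Fix $j$, drop it from the notation, and put $\kappa(x)=\dim\ker H(x)$.

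Let $z,x$ be separated. After the conjugation of Step 3, the values of $G$ and $\Pi$ at $[z,h,x]$ are block diagonal, since these matrices commute with $\bar a$. The value of $P$ has image $\operatorname{im}P(z)\oplus\operatorname{im}P(x)$, since $\sigma=0$. Therefore
$$\kappa([z,h,x])=\kappa(z)+\kappa(x).\tag{6}$$

Choose $m$ so large that the equality statement of Lemma 1.4 holds for $H$, at each of $p,q,w$, in all sizes $\ge m$. We also require that no $\mu\in\mathbf C$ be an eigenvalue of $a$ throughout $\Omega_Q\cap\Omega^p_{nm}$, or throughout $\Omega_Q\cap\Omega^q_m$. To arrange this, pick points of $\Omega_Q\cap\Omega^p_l$ and $\Omega_Q\cap\Omega^q_l$ for some $l$, and let $m$ be a multiple of $l$. Direct sums of copies of these points exclude all $\mu$ outside a fixed finite set. The remaining $\mu$ are excluded for large $m$ by (2) and Lemma 1.4.

Let $V$ be the set of points $x'\oplus x''$, where $x'\in\Omega_Q\cap\Omega^p_{nm}$ and $x''\in\Omega_Q\cap\Omega^q_m$ are points at which $H$ has its largest rank. On $V$ the function $\kappa$ equals
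$$\kappa_0=m(nk_p+k_q).$$
Also $V\subseteq\Omega_Q\cap\Omega^w_{(n+1)m}$, where the least value of $\kappa$ is
$$\kappa_1=m(n+1)k_w.$$
So $\kappa_1\le\kappa_0$, and we must prove the reverse inequality.

Fix $x_0\in V$. By aiming at a nearby point where $\kappa=\kappa_1$, choose $h$ so that $\kappa(x_0+\tau h)=\kappa_1$ for all small $\tau\ne0$. Let $t\ge1$. By the choice of $m$, we can successively pick pairwise separated points $x^{(1)},\dots,x^{(t)}\in V$ arbitrarily close to $x_0$. Form the upper bidiagonal point with these points on the diagonal and $h$ just above it. By (6), $\kappa=t\kappa_0$ at this point. Since $\kappa$ is upper semicontinuous, we get in the limit
$$\kappa(1_t\otimes x_0+J\otimes h)\ge t\kappa_0,\tag{7}$$
where $J$ is the nilpotent Jordan block of size $t$.

Write $F(\tau)=H(x_0+\tau h)=\sum F_k\tau^k$. Up to a permutation of coordinates,
$$H(1_t\otimes x_0+Z\otimes h)=\sum Z^k\otimes F_k$$
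for small diagonalizable $Z$. The formula extends by continuity to all small $Z$, and by similarity to $Z=J$. So the left side of (7) is the complex dimension of the kernel of $F$ acting on columns over $\mathbf C[\tau]/(\tau^t)$. By the Smith normal form of $F$ over $\mathbf C[[\tau]]$, this dimension is $t\kappa_1+O(1)$. Letting $t\to\infty$ gives $\kappa_1\ge\kappa_0$, and (5) follows.

**Step 5.** Over each of the three skew fields, $\ker H_0=0$, and $\ker H_j/\ker H_{j-1}$ embeds in the $j$th block. The three dimensions of this quotient therefore lie in $[0,d]\subseteq[0,n]$. By (5) they satisfy (1), so they are equal. Summing over $j$, we find that $\dim(W_{o'}\cap T_{o'})$ is the same for $o'=p,q,w$.

Both $S'_{o'}$ and $W_{o'}\cap T_{o'}$ are subspaces of $W_{o'}$. Hence, by (3),
$$\dim(S_{o'}\cap T_{o'})\ \ge\ \dim S'+\dim(W_{o'}\cap T_{o'})-\dim W\ =\ \dim(S_o\cap T_o).$$
Since $o$ was arbitrary in Step 2, these dimensions are all equal. **Q.E.D.**

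## §2 Locality of $M_n(A)$ and $K$-Theory

**Theorem 2.1.** *For every $n\ge1$ there are a separable C\*-algebra $B$, all of whose irreducible representations are finite dimensional, and a dense \*-subalgebra $A$, with the following properties.*

*(i) $M_k(A)$ is local in $M_k(B)$ if and only if $k\le n$.*

*(ii) There is a projection $e\in M_{n+1}(B)$ such that no nonzero multiple of $[e]$ lies in the image of $K_0(A)\to K_0(B)$.*

**Proof:** Let $\Sigma$ consist of the points of $\gamma$, together with all Hermitian points $x$, of any size $m$, such that
$$\|\Xi(x)-\Xi(o^m)\|\le\frac1{4m}\qquad\text{for some }o\in\{p,q,w\}.$$
The coordinates $x_i$ are bounded self-adjoint matrix valued functions on $\Sigma$. Let $B$ be the unital C\*-algebra which they generate in the supremum norm.

Let $I$ be the common kernel of the characters of $B$ given by $p,q,w$. Because the radii $1/4m$ tend to zero, $I$ lies in the $c_0$-direct sum of the algebras $C(\Sigma_m,M_m(\mathbf C))$, where $\Sigma_m$ is the part of $\Sigma$ of size $m$. So the irreducible representations of $I$, and hence those of $B$, are finite dimensional.

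Let $A$ be the smallest subalgebra of $B$ which contains the $x_i$ and for which $M_n(A)$ is local. It is dense. Since $A^*$ has the same defining properties, $A=A^*$.

The self-adjoint element $\Xi\in M_{n+1}(A)$ has spectrum in $[-\frac14,\frac14]\cup[\frac34,\frac54]$. Let $e$ be its spectral projection for the second interval. Then $e(p)=0$ and $e(q)=1$. So the homomorphism
$$\rho\colon K_0(B)\to\mathbf Z,\qquad\rho[E]=\operatorname{rank}E(q)-\operatorname{rank}E(p),$$
takes the value $n+1$ on $[e]$. We show that $\rho[E]=0$ for every idempotent matrix $E$ over $A$.

Any finite subset of $A$ is reached from the polynomials in finitely many steps. At the $i$th step we choose an $n\times n$ matrix $a_i$ over the algebra already built and an open set $U_i\supseteq\operatorname{spec}a_i$, and adjoin the entries of $f(a_i)$ for all $f$ holomorphic on $U_i$. Choose steps which reach the entries of $E$.

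We repeat these steps with nc functions, starting from the polynomials on the domain of all points. At the $i$th step, lift $a_i$ to a matrix of the nc functions already built, and shrink the domain to the set where $\operatorname{spec}a_i(x)\subseteq U_i$. This set is again a domain. It still contains $\Sigma$, since each point of $\Sigma$ is a representation of $B$. On $\Sigma$, the nc functions $f(a_i)$ agree with the corresponding matrices over $B$.

At the end, discard components to obtain an admissible domain $\Omega$, and restrict all functions to it. No point of $\Sigma$ is lost, since each is joined within $\Sigma$ to some $o^m$. We now have a finite chain of subalgebras $R_i=R_{i-1}[a_i,U_i]$ of $\mathcal O(\Omega)$, starting from the polynomials. By Theorem 1.7 the last of them is balanced, and $E$ is the restriction to $\Sigma$ of a matrix $\tilde E$ over it.

At Hermitian points near $o^m$, the matrix $\tilde E(x)$ is idempotent, so its rank there is constantly $m\operatorname{rank}E(o)$. These points form a set of uniqueness for holomorphic functions on $\Omega^o_m$. Applying this to the minors of $\tilde E$, we get $\operatorname{rk}_o\tilde E=\operatorname{rank}E(o)$. Hence $\operatorname{rank}E(p)=\operatorname{rank}E(q)$, which proves (ii).

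In particular $e\notin M_{n+1}(A)$, although $e$ is a holomorphic function of $\Xi$. So $M_{n+1}(A)$ is not local. Since locality passes to smaller sizes, (i) follows. **Q.E.D.**

**Corollary 2.2.** *A dense \*-subalgebra of a C\*-algebra can be closed under the holomorphic functional calculus without being a local Banach algebra in the sense of [3], and without its inclusion inducing an isomorphism on $K_0$.*

**Remark 2.3.** The size $n+1$ in (ii) is the least possible. If $A$ is dense and $M_n(A)$ is local, then every idempotent of $M_n(B)$ is a limit of Riesz idempotents in $M_n(A)$, so its class comes from $K_0(A)$.

Completeness alone is also no substitute for the Fréchet hypothesis. With its finest locally convex topology, our $A$ is a complete locally convex $Q$-algebra in the sense of [12, Definition 1.1], continuously included in $B$.

**Remark 2.4.** The operator $\Delta$ and the bidiagonal formula in Step 4 belong to the noncommutative function theory begun by J. L. Taylor and developed in [7]. Lemma 1.4 is a variant of the construction of meromorphic germs by Klep, Vinnikov and Volčič [8]. The linearization in Step 1 is a standard device in Cohn's theory of skew fields [5]. The idea of controlling a rank by pairing a noncommutative derivative with the kernel and the cokernel, used in Step 3, appears in free probability; see Mai, Speicher and Yin [9]. For $n=1$, the ranks $(0,2,1)$ are those of the familiar projection over the unitization of Cuntz's algebra $q\mathbf C$.

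**Question 2.5.** Is $K_0(A)\to K_0(B)$ surjective for every dense local subalgebra of a *commutative* C\*-algebra $B$? Our proof uses representations of unbounded dimension, and does not decide this.

## §3 Examples

Part (i) of Theorem 2.1 does occur in commutative algebras, for instance in $C[0,1]$.

**Theorem 3.1.** *Let $X$ be an infinite compact Hausdorff space, and let $n\ge1$. Then $C(X)$ has a dense \*-subalgebra $A$ such that $M_n(A)$ is local, but $M_{n+1}(A)$ is not closed under the entire function $f=1/\Gamma$.*

**Proof:** Let $\mathbf C\{u,v\}$ be the ring of convergent power series in two variables. Let $\mathcal H$ be its smallest subalgebra which contains $u,v$, and which contains the entries of $g(a)$ whenever $a\in M_n(\mathcal H)$ and $g$ is holomorphic near $\operatorname{spec}a(0)$. By minimality, $\mathcal H$ is closed under conjugation of coefficients. Let $c\in M_{n+1}(\mathcal H)$ be the companion matrix of $t^{n+1}-ut-v$. We need a lemma.

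**Lemma 3.2.** *The series $F=\operatorname{tr}f(c)$ does not belong to $\mathcal H$.*

**Proof:** Suppose that $F$ is obtained in finitely many steps $g_i(a_i)$, all defined on a polydisc $\mathcal P$ about $0$. Choose a small ball in $\mathcal P$ on which the eigenvalues $\lambda=\lambda_0,\lambda_1,\dots,\lambda_n$ of $c$ are distinct and holomorphic, and the eigenvalues of each $a_i$ are holomorphic and of constant multiplicity. Implicit differentiation gives $(\lambda_j)_u=\lambda_j\cdot(\lambda_j)_v$ and $(\lambda_j)_v\ne0$.

Call a function $\mu$ on the ball *transverse* if $d\lambda\wedge d\mu\not\equiv0$. Then $\lambda_1,\dots,\lambda_n$ are transverse. So is every nonconstant eigenvalue $\mu$ of an $a_i$. For otherwise $\lambda=\mu_u/\mu_v$ would lie in $\mathcal M(\mu)$, where $\mathcal M$ is the field of fractions of the holomorphic functions on $\mathcal P$. Then $\lambda$ would have degree at most $n$ over $\mathcal M$. But $t^{n+1}-ut-v$ is irreducible over the fraction field of the factorial ring $\mathbf C\{u,v\}$, as one sees by setting $u=0$ and applying Eisenstein's criterion.

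By Hermite interpolation, the entries of $g_i(a_i)$ are rational functions over $\mathbf Q$ of the entries of $a_i$, its eigenvalues $\mu$, and finitely many $g_i^{(k)}(\mu)$. Also $f(\lambda)=F-\sum_{j\ge1}f(\lambda_j)$. Hence $\lambda$ and $f(\lambda)$ occur in a finite sequence of holomorphic functions on the ball, each of which is

1. a constant, or $u$, or $v$; or
2. algebraic over the field generated over $\mathbf Q$ by its predecessors; or
3. of the form $g(\mu)$, with $g$ holomorphic and $\mu$ a transverse predecessor.

By Hölder's theorem [6], $\Gamma$ satisfies no algebraic differential equation, and so neither does $f$. Thus the numbers $f^{(k)}(\tau)$, $k\ge0$, are algebraically independent over $\mathbf Q$ for all but countably many $\tau$. Choose $\zeta$ in the ball so that this holds for $\tau=\lambda(\zeta)$.

Let $\mathcal F$ be the fraction field of the formal power series at $\zeta$, and write $\hat\mu=\mu-\mu(\zeta)$. Every derivation $\delta$ of the field $\mathbf C$ acts on series coefficientwise, and so acts on $\mathcal F$. We have
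$$\delta\big(g(\mu)\big)=(\delta g)(\hat\mu)+g'(\mu)\big(\delta\mu-\delta(\mu(\zeta))\big),\tag{8}$$
where the formal series $\delta g$ is obtained by applying $\delta$ to the Taylor coefficients of $g$ at $\mu(\zeta)$.

Consider finite sums
$$\mathcal V=\sum_jP_j\,\mathbf C[[\hat\mu_j]],\qquad 0\ne P_j\in\mathcal F,\quad\mu_j\text{ transverse}.$$
By induction along our sequence, there is one such $\mathcal V$ which contains $\delta y$ for every term $y$ and every $\delta$. In case 1, $\delta y\in\mathbf C\subseteq\mathbf C[[\hat\lambda_1]]$. In case 2, differentiating the minimal polynomial expresses $\delta y$ as a linear combination of the $\delta y'$ of its predecessors $y'$, with coefficients independent of $\delta$. Case 3 follows from (8).

Now apply (8) to $f(\lambda)$. After enlarging $\mathcal V$, we have $(\delta f)(\hat\lambda)\in\mathcal V$ for every $\delta$. A derivation can be prescribed arbitrarily on algebraically independent numbers. So $\mathcal V$ contains every polynomial in $\hat\lambda$.

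Put $\partial_j=(\mu_j)_v\partial_u-(\mu_j)_u\partial_v$. The operator $y\mapsto\partial_j(y/P_j)$ kills the $j$th summand of $\mathcal V$. It maps each other summand with the same $\mu_j$ into a single such summand. It maps a summand with a different $\mu_i$ into a sum of two summands with that $\mu_i$. Treating the functions $\mu_j$ one after another, we obtain a product of such operators, say $s$ of them, which kills $\mathcal V$.

For a polynomial $\varphi$, this product sends $\varphi(\hat\lambda)$ to $\sum_{k\le s}c_k\varphi^{(k)}(\hat\lambda)$, with $c_k\in\mathcal F$ independent of $\varphi$. Here $c_s\ne0$, because every $\partial_j\lambda\ne0$. Taking $\varphi=1,t,\dots,t^s$ in turn shows that all $c_k$ vanish, a contradiction. **Q.E.D.**

Since $X$ is infinite, there is a continuous $\psi\ge0$ on $X$ whose range has $0$ as a limit point. By compactness, there is an $x_0$ with $\psi(x_0)=0$ in the closure of $\{\psi>0\}$. Put $\theta=(\psi,e^{-1/\psi})$, with $\theta=(0,0)$ where $\psi=0$.

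If $0\ne y\in\mathbf C\{u,v\}$, write $y=v^ky_1$ with $y_1(u,0)\not\equiv0$. Since $e^{-1/\tau}$ tends to zero faster than every power of $\tau$, we have $y(\tau,e^{-1/\tau})\ne0$ for all small $\tau>0$. So a series $y$ is determined by the germ of $y\circ\theta$ at $x_0$. Define
$$A=\{\,b\in C(X):\ b=y\circ\theta\text{ near }x_0\text{ for some }y\in\mathcal H\,\}.$$
This is a \*-subalgebra. It is dense, since it contains every function which is constant near $x_0$.

If $a\in M_n(A)$ equals $y\circ\theta$ near $x_0$, and $g$ is holomorphic near $\operatorname{spec}a$, then $g(a)=g(y)\circ\theta$ near $x_0$. Hence $M_n(A)$ is local. On the other hand $c\circ\theta\in M_{n+1}(A)$, while the trace of $f(c\circ\theta)$ is $F\circ\theta$, which is not in $A$ by Lemma 3.2. **Q.E.D.**

The use of Hölder's theorem against superpositions goes back to Hilbert and Ostrowski [10]. Sums like $\mathcal V$ are formal versions of the linear superpositions of Vitushkin and Henkin [14], and their elimination by differentiation is Abel's method.

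We end with an elementary class of algebras $B$ for which the Fréchet hypothesis can be dropped.

**Example 3.3.** Let $B$ be a properly infinite C\*-algebra, such as a Cuntz algebra, and let $A$ be any dense local subalgebra. Then every $M_k(A)$ is local.

To see this, take a row of $k$ isometries with orthogonal ranges. Approximate it and its adjoint by a row $u$ and a column $v$ over $A$, so that $vu$ is invertible in $M_k(B)$. By [12, Theorem 2.1], matrix algebras over a dense inverse closed subalgebra are inverse closed. So we may replace $v$ by $(vu)^{-1}v$ and assume $vu=1$.

Given $a\in M_k(A)$ and $\mu\in\operatorname{spec}a$, the element $b=uav+\mu(1-uv)$ of $A$ has the same spectrum as $a$. For $g$ holomorphic near this spectrum, $g(a)=v\,g(b)\,u\in M_k(A)$.
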